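\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\I}{\mathbb I}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cX}{\mathcal X}
\newcommand{\cD}{\mathcal D}
\newcommand{\HS}{\mathrm{HS}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Continuum limit of gauge-invariant quantum cellular automata]{Continuum limit and convergence rate of gauge-invariant quantum cellular automata in one space dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

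\begin{abstract}
We determine the continuum limit, over the Dirac sea, of quantum cellular automata that have been proposed as discretizations of gauge theories with fermions in $1+1$ dimensions. These are gauge-invariant circuits whose time step equals the lattice spacing $h$. On an interval, for any compact connected gauge group, mass and coupling, we prove that they converge in Fock space to a unitary group. For the QED automaton of Arrighi, B\'eny and Farrelly, and for its $SU(2)$ analogue, the limit is not the intended theory. It contains a second Dirac field with negative energy, and the sea emits an infinite expected energy in arbitrarily short times. The order of convergence is exactly $1/2$. For the automata built on the walks of Gupta and Short, the limit is the massive Schwinger model, or two-dimensional QCD, and the error is $O(\sqrt h\ln(1/h))$.
\end{abstract}

\subjclass[2020]{Primary 81T25, 81T08; secondary 81P68, 81T13, 65M15}
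\keywords{quantum cellular automata, Schwinger model, continuum limit, fermion doubling, splitting schemes}

\maketitle

\section{Introduction}

Consider a Dirac field $\psi=(\psi_R,\psi_L)$ with $n$ colours on the interval $[0,\pi]$, coupled to a gauge field whose group $G\ne\{1\}$ is a closed connected subgroup of $U(n)$. Once Gauss's law has been solved, the Hamiltonian is formally
\begin{equation}\label{formal}
\int_0^\pi\psi^*(-ic\sigma_3\partial_x+m\sigma_1)\psi\,dx+\frac{g^2}2\sum_a\int_0^\pi E^a(x)^2dx,\qquad
E^a(x)=E^a(0)+\int_0^x\psi^*\tau^a\psi\,dy .
\end{equation}
Here $\sigma_1,\sigma_2,\sigma_3$ are the Pauli matrices, and the $i\tau^a$ form an orthonormal basis of the Lie algebra of $G$ for an invariant scalar product. The walls are reflecting, $\psi_R(0)=\psi_L(0)$ and $\psi_R(\pi)=-\psi_L(\pi)$, and the admissible states are the singlets, that is, those invariant under the global action of $G$. Other lengths reduce to $\pi$ by scaling. For $G=U(1)$ this is the massive Schwinger model, and for $G=SU(n)$ it is two-dimensional QCD.

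A quantum cellular automaton discretizes \eqref{formal} by a circuit of identical local gates, with the same step in time and in space. It is exactly unitary, causal and gauge invariant. Let $N$ be even, $h=\pi/N$ and $x_j=(j-\frac12)h$ for $1\le j\le N$. The link $(j,j+1)$ carries a parallel transporter $A_j\in G$. On $\mathfrak h_N=\C^N\otimes\C^2\otimes\C^n$, define the covariant shift by
\[
(S_Af)_R(j+1)=A_jf_R(j),\qquad (S_Af)_L(j)=A_j^{-1}f_L(j+1),\qquad 1\le j<N,
\]
together with $(S_Af)_R(1)=f_L(1)$ and $(S_Af)_L(N)=-f_R(N)$. Fix $\kappa\in(-\frac\pi2,\frac\pi2)$ and $m_1,m_2\in\R$, and set
\begin{equation}\label{walk}
w_A=e^{-i\theta_2\sigma_1/2}\big(\cos\theta_1\,S_A-i\sin\theta_1\,\sigma_1\big)e^{-i\theta_2\sigma_1/2},\qquad
\theta_1=\kappa+m_1h,\quad\theta_2=-\kappa+m_2h .
\end{equation}
This quantum walk is unitary because $\sigma_1S_A$ is a unitary involution. At low momenta it approximates the Dirac evolution with
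\[
m=m_1+m_2,\qquad c=\cos\kappa .
\]
One step of the automaton acts on $L^2(G^{N-1};\Lambda\mathfrak h_N)$ by
\begin{equation}\label{qca}
\mathbb U=\exp\Big(-\frac i2g^2h^2\sum_{j=1}^{N-1}\mathcal C_j\Big)\,\Gamma(w_A),
\end{equation}
where $\Gamma$ is fermionic second quantization and $\mathcal C_j$, the squared electric field, is minus the Laplacian in the variable $A_j$.

This family contains three proposals from the literature.
\begin{itemize}
\item[-] $G=U(1)$, $\kappa=0$, $m_2=0$ is the QED automaton of Arrighi, B\'eny and Farrelly \cite{ABF}.
\item[-] $G=SU(2)$, $\kappa=0$, $m_1=0$ is the Yang--Mills automaton of Bakircioglu and Arrighi \cite{BA}.
\item[-] $G=U(1)$, $\kappa\neq0$, $m_1=0$ is the gauged walk of Gupta and Short \cite{GS26}, whose parameter $\theta$ is our $-\kappa$.
\end{itemize}
We have added the two walls. The remaining differences are conventions, see Remark \ref{rem:conv}.

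Without interaction, the continuum limit is well understood, both for one particle \cite{ANF} and over the Dirac sea \cite{Fthesis}; see \cite{Freview} for a survey. With interaction it has remained open. The authors of \cite{ABF} propose to fill the modes of negative quasi-energy and sketch an argument for convergence to the Schwinger model, but explicitly do not attempt a proof. Sellapillay, Arrighi and Di Molfetta \cite{SAD} recover the Kogut--Susskind Hamiltonian from a variant of the automaton by sending the time step to zero at fixed spacing. They note that the interacting limit with equal steps is not established. The construction has nevertheless been carried over to three space dimensions \cite{EDMA} and to $SU(2)$ \cite{BA}.

Doubts have also been raised. When $\kappa=0$ the walk has a second Dirac cone at quasi-energy $\pi$ \cite{BAA,GS25}. Gupta and Short \cite{GS25} argued from conservation of quasi-energy that this cone should make the sea unstable, and asked for a computation in an explicit interacting model. Related difficulties with positivity of the energy are discussed in \cite{BM}. The walks with $\kappa\ne0$ were introduced in \cite{GS26} to remove the second cone, and their gauged version is expected there to describe the Schwinger model.

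On the continuum side, rigorous constructions include \cite{FS} for the massive abelian model at weak coupling and \cite{LS,Stuart} for massless Hamiltonians on a circle. Trotter error bounds for the lattice Schwinger model, such as those of \cite{SLSW}, compare a circuit with a lattice Hamiltonian and require a time step much smaller than the spacing. They give no information on \eqref{qca}, whose step is far from the identity and has no conserved energy. To our knowledge, no continuum limit has been published with proof for any of the three automata above at $g\neq0$.

To state our results we place the automaton and its limit in the same Hilbert space. For $p\in\Z+\frac12$, let $e_p(x)=(2\pi)^{-1/2}(e^{ipx},e^{-ipx})$. These functions form an orthonormal basis of $L^2([0,\pi];\C^2)$, and the vectors $(\sqrt h\,e_p(x_j))_j$ with $|p|<N$ form one of $\C^N\otimes\C^2$. Let $\PP=\{\frac12,\frac32,\dots\}$ and $O(\phi)=e^{-i\phi\sigma_2/2}$. For $p\in\PP$, the Dirac operator in \eqref{formal} and the walk with all $A_j=1$ act in the basis $(e_p,e_{-p})$ as
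\begin{equation}\label{diag}
\varepsilon(p)\,O(\phi(p))\sigma_3O(\phi(p))^*\qquad\text{and}\qquad O(\phi^h(p))e^{-i\omega^h(p)\sigma_3}O(\phi^h(p))^*,
\end{equation}
respectively. Here $\varepsilon(p)=(m^2+c^2p^2)^{1/2}$ and $\phi(p)=\arctan\frac m{cp}$, while $\omega^h(p)\in(0,\pi)$ and $|\phi^h(p)|<\frac\pi2$ are given by \eqref{w013} below. The two columns of $O$ are the positive and the negative mode of momentum $p$. The Dirac sea $\Omega$ is the state in which exactly the negative modes are filled. Omitting the colour index, $b_p^*$ fills a positive mode and $d_p^*$ empties a negative one.

If $\kappa\neq0$, let $\cF$ be the Fock space generated from $\Omega$ by $b_p^*,d_p^*$, $p\in\PP$. We identify the lattice operators $b_p,d_p$, $p<N$, with the continuum operators of the same name. If $\kappa=0$, we add to $\cF$ a second species $\tilde b_p,\tilde d_p$, $p\in\PP$, called the \emph{ghost}, and we call the first species \emph{physical}. The ghost has mass $\tilde m=m_2-m_1$, and $\tilde\varepsilon,\tilde\phi$ are the corresponding functions. The lattice operators $b_p,d_p$ are then identified with $b_p,d_p$ for $p<N/2$, and with $\tilde b_{N-p},-\tilde d_{N-p}$ for $p>N/2$.

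In both cases $\Lambda\mathfrak h_N$ becomes a subspace $\cF_h$ of $\cF$. The gauge-invariant states of the automaton correspond to the singlets of $\cF_h$ (Section \ref{sec:gauge}). We write $U_h$ for the resulting action of $\mathbb U$, after removal of a constant phase specified in Section \ref{sec:aut}.

We now give a meaning to \eqref{formal}. For a matrix $F$ indexed by the modes, with blocks $F_{\pm\pm}$ according to their signs, put
\[
\cQ(F)=\sum_{\mu,\nu}\big(F_{++}(\mu,\nu)b_\mu^*b_\nu+F_{+-}(\mu,\nu)b^*_\mu d^*_\nu+F_{-+}(\mu,\nu)d_\mu b_\nu-F_{--}(\mu,\nu)d^*_\nu d_\mu\big),
\]
where $\mu,\nu$ run over momenta, colours and species. Multiplication by $\cos kx$, for an integer $k\ge1$, has the $2\times2$ blocks
\begin{equation}\label{Fk}
F_k(p,p')=\tfrac12O(\phi(p))^*\big(\I_{\{|p-p'|=k\}}+\sigma_1\I_{\{p+p'=k\}}\big)O(\phi(p')).
\end{equation}
If $\kappa=0$, $F_k$ denotes the direct sum of this matrix and its analogue for the ghost. Let $v_k=0$ for even $k$, and for odd $k$ let
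\[
v_k=\tfrac12\big(\sgn\kappa-\sin\phi(\tfrac k2)\big)\quad\text{if }\kappa\ne0,\qquad
v_k=-\tfrac12\big(\sin\phi(\tfrac k2)+\sin\tilde\phi(\tfrac k2)\big)\quad\text{if }\kappa=0.
\]
With $\langle\,\cdot\,\rangle$ the expectation in $\Omega$, and summing over colours, define
\begin{gather}
\rho_k^a=v_k\tr\tau^a+\cQ(F_k\otimes\tau^a),\qquad
V=\frac{g^2}\pi\sum_a\sum_{k\ge1}\frac{(\rho^a_k)^2-\langle(\rho_k^a)^2\rangle}{k^2},\label{V}\\
H_0=\sum_p\varepsilon(p)(b_p^*b_p+d_p^*d_p)-\I_{\{\kappa=0\}}\sum_p\tilde\varepsilon(p)(\tilde b_p^*\tilde b_p+\tilde d_p^*\tilde d_p).\label{H0}
\end{gather}
On singlets, $\rho_k^a$ is $k\int_0^\pi E^a(x)\sin kx\,dx$ with $E^a(0)=\frac14\sgn\kappa\,\tr\tau^a$. The sines in $v_k$ are the contribution of the filled modes. By Parseval's identity, $V$ is the electric energy minus an infinite constant. Hence for $\kappa\ne0$ the operator $H_0+V$ is the Hamiltonian \eqref{formal}. For $\kappa=0$ it describes two Dirac fields which are sources of the same electric field, the second with \emph{negative} energy.

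Let $\cD$ be the space of finite linear combinations of occupation number basis vectors of $\cF$. Let $\Theta$ be $-1$ raised to the number of ghost excitations, so that $\Theta=1$ if $\kappa\ne0$.

\begin{thm}[Continuum limit and convergence rate]\label{thm:main}
For all $G,\kappa,m_1,m_2$ and $g$, the operator $H_0+V$ is essentially self-adjoint on $\cD$. Let $H$ be its closure. For every singlet $\Psi\in\cD$ and every $T>0$ there is $C<\infty$ such that, for all large even $N$,
\[
\max_{0\le jh\le T}\big\|U_h^j\Psi-\Theta^je^{-ijhH}\Psi\big\|\le C\eta_h,\qquad \eta_h:=\sqrt h\,\big(1+\I_{\{\kappa\ne0\}}\ln N\big).
\]
\end{thm}

The sign $\Theta$ commutes with $H$ and plays no role when $\Psi$ contains no ghost. For $\kappa\ne0$, the theorem confirms the expectation of \cite{GS26} and extends it to all gauge groups. Our second result shows that for $\kappa=0$ the ghost does not decouple. Let $\Pi_R$ (resp.\ $\tilde\Pi_R$) be the projection on the basis vectors having a physical (resp.\ ghost) excitation of momentum greater than $R$.

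\begin{thm}[Decay of the Dirac sea]\label{thm:ghost}
Let $\kappa=0$, $g\ne0$ and $\Omega_t=e^{-itH}\Omega$. There are $t_0,R_0,C>0$ such that, for all $t\in(0,t_0]$ and all integers $R\ge R_0$,
\begin{equation}\label{tail}
\frac{t^2}{CR}\le\|\Pi_R\tilde\Pi_R\Omega_t\|^2\le\|\Pi_R\Omega_t\|^2+\|\tilde\Pi_R\Omega_t\|^2\le\frac{Ct^2}R .
\end{equation}
Consequently, the following holds for every $t\in(0,t_0]$.
\begin{enumerate}
\item[(i)] The reduced state of the physical fermions is mixed. It is therefore not obtained from their sea by any unitary evolution, in particular not by that of \eqref{formal}.
\item[(ii)] The expected free energy of the physical fermions is infinite.
\item[(iii)] With $j=\lfloor t/h\rfloor$, one has $\liminf_{h\to0}h^{-1/2}\|U_h^j\Omega-e^{-ijhH}\Omega\|>0$.
\end{enumerate}
\end{thm}

Thus, over the Dirac sea, the automata of \cite{ABF} and \cite{BA} have a continuum limit, but it is not the intended gauge theory. The instability predicted in \cite{GS25} does occur.

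The proof expands the continuum evolution around the free one by Duhamel's formula and compares the result with one step of the automaton. Such a comparison, in which regularity in time of the solution makes up for a rough perturbation, is used for Euler schemes with singular drift in \cite{JM}. The summation of local errors is the usual one for splitting methods \cite{JL}. Two estimates are needed. The first controls the number of excitations without any energy bound, since $H$ is not semibounded when $\kappa=0$. The second propagates exactly half a derivative of regularity, which by \eqref{tail} is all there is.

\begin{remark}[About observables]
By unitarity, the convergence in Theorem \ref{thm:main} extends, without a rate, to any norm convergent sequence of singlets $\Psi_h\in\cF_h$. By Lemma \ref{lem:walk}, the lattice fermion field tested against a fixed $e_p$ converges in operator norm to the physical continuum field. The multi-time correlation functions of singlet polynomials in these fields therefore converge too. In particular, the identification of $\Lambda\mathfrak h_N$ with $\cF_h$ agrees on the physical fermions with the one obtained by sampling test functions.
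\end{remark}

\begin{remark}[About the massless case]
For $G=U(1)$ and $\kappa=m_1=m_2=0$, the failure can be seen directly, in any state and also on the infinite line. In the joint eigenbasis of occupation numbers and electric fluxes, $\Gamma(S_A)$ is a signed permutation and the electric gate is diagonal. The charge density therefore evolves as if $g=0$. In the Schwinger model it obeys the Klein--Gordon equation with mass $|g|/\sqrt\pi$.
\end{remark}

\begin{remark}[About conventions]\label{rem:conv}
The sign of the coefficient $g^2$ is never used. Moving an on-site rotation from one side of \eqref{walk} to the other is a change of basis that commutes with the electric gate. Exchanging the two factors of \eqref{qca} conjugates $U_h$ by the electric gate, which changes the error by $O(h)$ according to \eqref{Vhbound} and \eqref{Nprop}.
\end{remark}

\begin{remark}[About the scope of the results]
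We work in finite volume and with states built over the Dirac sea of the walk. For non-zero masses we do not exclude that a different choice of vacuum leads to a different limit. We do not claim that the rate is optimal when $\kappa\ne0$.
\end{remark}

Section \ref{sec:proof} derives both theorems from two propositions. The first concerns the automaton and is proved in Section \ref{sec:aut}. The second concerns the continuum dynamics and is proved in Section \ref{sec:cont}. Two elementary lemmas are proved in the appendices.

Constants $C$ may depend on $G$, the $\tau^a$, $\kappa,m_1,m_2,g,T$, the indices of the norms involved and, in Section \ref{sec:err}, the initial vector. They never depend on $h,k,R$ or $M$. The step $h$ is assumed small throughout. The index $a$ is omitted when it plays no role.

\section{Proof of the main theorems}\label{sec:proof}

\subsection{Key estimates}

Let $\cN$ be the total number of excitations, let $\|\Psi\|_r=\|(\cN+1)^r\Psi\|$ for $r\ge0$, and let $\cX$ be the space on which all these norms are finite. For $R\ge1$ put $\chi_R(p)=\min(p/R,1)$. Let $K_R$ multiply a basis vector whose excitations have momenta $p_1,\dots,p_l$ by $\chi_R(p_1)+\dots+\chi_R(p_l)$. The operators $\cN$, $K_R$, $H_0$ and $\Theta$ are all diagonal, and $0\le K_R\le\cN$.

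\begin{prop}[Estimates for the automaton]\label{prop:aut}
There are a bounded self-adjoint operator $V_h$ and a diagonal self-adjoint operator $H_{0,h}$ on $\cF$ such that $U_h$ is the restriction of $e^{-ihV_h}e^{-ihH_{0,h}}\Theta$ to the singlets of $\cF_h$. For $\Psi\in\cX$ they satisfy
\begin{align}
\|V_h\Psi\|_r&\le C\|\Psi\|_{r+2},\label{Vhbound}\\
\|(V_h-V)\Psi\|&\le C\eta_h\|\Psi\|_2+C\|K_N\Psi\|_1,\label{Vcons}\\
\|(e^{-ihH_{0,h}}-e^{-ihH_0})\Psi\|&\le
\begin{cases}Ch^2\|\Psi\|_1&\text{if }\kappa=0,\\ Ch\|K_NH_0\Psi\|&\text{if }\kappa\ne0.\end{cases}\label{disp}
\end{align}
\end{prop}

\begin{prop}[Estimates for the continuum dynamics]\label{prop:cont}
The series \eqref{V} converges on $\cX$, and
\begin{equation}\label{Vbound}
\|V\Psi\|_r+\sqrt R\,\|[K_R,V]\Psi\|_r\le C\|\Psi\|_{r+2}.
\end{equation}
The operator $H_0+V$ is essentially self-adjoint on $\cD$. Its closure $H$ satisfies $\cX\cap D(H)=\cX\cap D(H_0)$, and $H=H_0+V$ on this space. For all $r$ and $T$ there is $r'$ such that, for $\Psi\in\cX$ and $|t|\le T$,
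\begin{align}
\|e^{-itH}\Psi\|_r&\le C\|\Psi\|_{r'},\label{Nprop}\\
\|K_Re^{-itH}\Psi\|_r&\le C\|K_R\Psi\|_{r'}+C|t|R^{-1/2}\|\Psi\|_{r'},\label{Kprop}\\
e^{-itH}\Psi&=e^{-itH_0}\Psi-i\int_0^te^{-i(t-s)H_0}Ve^{-isH}\Psi\,ds.\label{duhamel}
\end{align}
\end{prop}

\subsection{Auxiliary lemmas}

A \emph{bilinear} is an operator $X=v+\cQ(F)$, where $v\in\C$, $F$ is bounded, and $F_{+-},F_{-+}$ are Hilbert--Schmidt. Its \emph{pair part} consists of the terms containing $F_{+-}$ and $F_{-+}$. The rest commutes with $\cN$. We set
\[
|X|_k=|v|+\|F\|+k^{-1/2}\big(\|F_{+-}\|_\HS+\|F_{-+}\|_\HS\big).
\]
A sequence $(X_k)_{k\ge1}$ of bilinears is \emph{sparse} if each matrix entry is non-zero for at most five values of $k$. For a non-negative sequence $s$, let
\[
\Sigma(s)=\sum_kk^{-3/2}s_k+\Big(\sum_kk^{-2}s_k^2\Big)^{1/2}.
\]
Splitting the sums at $k=R$ gives
\begin{equation}\label{sums}
\Sigma(\chi_R)\le CR^{-1/2},\qquad\Sigma(\sqrt{\chi_R})\le CR^{-1/2}(1+\ln R).
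\end{equation}
The following lemma is proved in Appendix \ref{app:bil}.

\begin{lem}[Products of bilinears]\label{lem:bil}
\begin{enumerate}
\item[(i)] If $X$ is a bilinear with pair part $P$, then
\[
\|P\Psi\|_r\le C\sqrt k\,|X|_k\|\Psi\|_{r+1/2},\qquad\|(X-P)\Psi\|_r\le C|X|_k\|\Psi\|_{r+1}.
\]
\item[(ii)] If $(X_k)$ and $(Y_k)$ are sparse and $|X_k|_k|Y_k|_k\le s_k$, then
\[
\Big\|\sum_kk^{-2}\big(X_kY_k-\langle X_kY_k\rangle\big)\Psi\Big\|_r\le C\,\Sigma(s)\,\|\Psi\|_{r+2}.
\]
\end{enumerate}
\end{lem}

For fixed $k$, every matrix met below has a bounded number of non-zero entries in each row and column. By Schur's test, its operator norm is at most $C$ times its largest entry. We use this without further mention.

\begin{lem}[The continuum charges]\label{lem:rho}
The sequences $(\rho_k)$ and $([K_R,\rho_k])$ are sparse, and
\[
|\rho_k|_k\le C,\qquad\big|[K_R,\rho_k]\big|_k\le C\chi_R(k).
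\]
The pair part of $\rho_k$ is a bounded operator of norm at most $Ck$.
\end{lem}

\begin{proof}
It is enough to treat one species. Sparseness is clear from \eqref{Fk}, which also gives $F_{k,-+}=F_{k,+-}^*$ and
\begin{equation}\label{pairentries}
F_{k,+-}(p,p')=\tfrac12\cos\tfrac{\phi(p)+\phi(p')}2\,\I_{\{p+p'=k\}}+\tfrac12\sin\tfrac{\phi(p)-\phi(p')}2\,\I_{\{|p-p'|=k\}} .
\end{equation}
The first term has $k$ non-zero entries. Since $|\phi'(p)|\le Cp^{-2}$, the second satisfies
\begin{equation}\label{decay}
|F_{k,+-}(p,p')|\le\frac{Ck}{pp'},\qquad|p-p'|=k .
\end{equation}
The moduli of the entries of $F_{k,+-}$ are therefore bounded and sum to at most $Ck$. This bounds the pair part and gives $|\rho_k|_k\le C$.

Commutation with $K_R$ multiplies the entries of $F_{k,++}$ and $F_{k,--}$ by $\pm(\chi_R(p)-\chi_R(p'))$. This factor has modulus at most $\chi_R(k)$, because $|p-p'|\le k$. The pair entries are multiplied by $\pm(\chi_R(p)+\chi_R(p'))$. If $p+p'=k$, this factor has modulus at most $2\chi_R(k)$. If $p'=p+k$, then $\chi_R(p')/p'\le\chi_R(k)/k$, so by \eqref{decay} the new entry is at most $C\chi_R(k)/p$, which is square summable in $p$. The case $p=p'+k$ is symmetric.
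\end{proof}

\subsection{Derivation of the error bound}\label{sec:err}

We prove Theorem \ref{thm:main}. Self-adjointness is part of Proposition \ref{prop:cont}. Call a family of vectors \emph{regular} if, for every $r$, the quantity
\[
\|\Phi\|_r+\sup_{R\ge1}\sqrt R\,\|K_R\Phi\|_r
\]
is bounded on it. Each vector of $\cD$ is regular. By \eqref{Vbound}--\eqref{Kprop}, regularity is preserved by $V$ and by the operators $e^{-itH}$ with $t$ in a bounded set.

Let $\Psi_t=e^{-itH}\Psi$. The vectors $\Psi$ and $H\Psi=H_0\Psi+V\Psi$ are regular. Hence so are the four families
\begin{equation}\label{regular}
\Psi_t,\qquad V\Psi_t,\qquad H\Psi_t=e^{-itH}H\Psi,\qquad H_0\Psi_t=H\Psi_t-V\Psi_t,\qquad 0\le t\le T.
\end{equation}
Each $\rho_k$ commutes with $\Theta$, so $H$ does too. By linearity we may assume $\Theta\Psi=\pm\Psi$, and then $\Theta\Psi_t=\pm\Psi_t$. We extend $U_h$ to $\cF$ by the formula of Proposition \ref{prop:aut}. Since this extension is unitary, a telescoping sum reduces the theorem to the bound
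\begin{equation}\label{local}
\big\|e^{-ihV_h}e^{-ihH_{0,h}}\Psi_t-\Psi_{t+h}\big\|\le Ch\eta_h,\qquad0\le t\le T-h .
\end{equation}
Let $\Phi_t=e^{-ihH_0}\Psi_t$, which is again a regular family. By \eqref{duhamel}, the vector in \eqref{local} equals $\Delta^1+\Delta^2+\Delta^3+\Delta^4$, where
\begin{align*}
\Delta^1&=e^{-ihV_h}\big(e^{-ihH_{0,h}}-e^{-ihH_0}\big)\Psi_t,&
\Delta^2&=\big(e^{-ihV_h}-1+ihV_h\big)\Phi_t,\\
\Delta^3&=-ih(V_h-V)\Phi_t,&
\Delta^4&=i\int_0^h\big(e^{-i(h-s)H_0}V\Psi_{t+s}-V\Phi_t\big)ds .
\end{align*}

The term $\Delta^1$ is the dispersion error. By \eqref{disp} and the regularity of $\Psi_t$ and $H_0\Psi_t$, it is at most $Ch^{3/2}$. The spectral theorem and two applications of \eqref{Vhbound} give $\|\Delta^2\|\le\frac12h^2\|V_h^2\Phi_t\|\le Ch^2$. By \eqref{Vcons}, $\|\Delta^3\|\le Ch\eta_h$.

For $\Delta^4$, note that $|e^{-iu\varepsilon(p)}-1|\le C\chi_N(p)$ when $|u|\le h$, and likewise for $\tilde\varepsilon$. Summing over the excitations of a basis vector and using \eqref{regular}, we get
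\[
\|(e^{-i(h-s)H_0}-1)V\Psi_{t+s}\|\le C\|K_NV\Psi_{t+s}\|\le C\sqrt h .
\]
Moreover, by \eqref{Vbound},
\[
\|V(\Psi_{t+s}-\Phi_t)\|\le C\int_t^{t+s}\|H\Psi_u\|_2\,du+Ch\|H_0\Psi_t\|_2\le Ch .
\]
Thus $\|\Delta^4\|\le Ch^{3/2}$. This proves \eqref{local} and Theorem \ref{thm:main}. \qed

\subsection{Decay of the Dirac sea}

We prove Theorem \ref{thm:ghost}. Let $\Pi_R^0=(1-\Pi_R)(1-\tilde\Pi_R)$. Since $1-\Pi^0_R\le K_R$, both operators being diagonal, and $K_R\Omega=0$, estimate \eqref{Kprop} gives
\begin{equation}\label{upper}
\|(1-\Pi^0_R)\Omega_t\|\le CtR^{-1/2},\qquad0\le t\le1 .
\end{equation}
This implies the upper bound in \eqref{tail}.

For the lower bound, let $\mathcal S_R$ be the closed span of the vectors $b^*_{p_1}d^*_{p_2}\tilde b^*_{p_3}\tilde d^*_{p_4}\Omega$, with arbitrary colours, such that
\[
p_1,\dots,p_4>R,\qquad p_1+p_2=p_3+p_4 .
\]
These states are resonant with the sea. Indeed $c=1$, so $\varepsilon(p)-p$ and $\tilde\varepsilon(p)-p$ are bounded, and the minus sign in \eqref{H0} makes $H_0$ bounded on $\mathcal S_R$ uniformly in $R$.

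Write the projection of $V\Omega$ on $\mathcal S_R$ as $\lambda_R\Phi$, with $\lambda_R\ge0$ and $\|\Phi\|=1$. As a tensor in the colour indices, its coefficient at $(p_1,\dots,p_4)$ is
\[
\frac{2g^2}\pi\sum_kk^{-2}F_{k,+-}(p_1,p_2)\tilde F_{k,+-}(p_3,p_4)\ \sum_a\tau^a\otimes\tau^a ,
\]
where $\tilde F_k$ is the ghost block. The last factor is non-zero because the $\tau^a$ are linearly independent. Put $l=p_1+p_2$. By \eqref{pairentries}, the term $k=l$ of the sum equals $\frac14l^{-2}(1+O(R^{-2}))$. The only other possible term has $k=|p_1-p_2|=|p_3-p_4|$. By \eqref{decay} it is at most $C/(p_1p_2p_3p_4)\le CR^{-2}l^{-2}$. For each $l\ge4R$ there are at least $l^2/4$ admissible quadruples. Therefore, for $R$ large,
\begin{equation}\label{lambda}
\lambda_R^2\ge C^{-1}\sum_{l\ge4R}l^{-2}\ge(CR)^{-1}.
\end{equation}

We have $\Phi\in\cX\cap D(H_0)$ and $\|H\Phi\|\le C$. The operator $V$ is a sum of products of at most four creation and annihilation operators. Such a product can remove the four excitations of a basis vector of $\mathcal S_R$ only by mapping it to a multiple of $\Omega$. Hence $\Pi_R^0H\Phi=\langle\Omega,V\Phi\rangle\Omega=\lambda_R\Omega$. Using \eqref{upper}, \eqref{lambda} and $\|\Omega_t-\Omega\|\le t\|V\Omega\|$, we obtain
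\[
i\frac d{dt}\langle\Phi,\Omega_t\rangle=\lambda_R\langle\Omega,\Omega_t\rangle+\langle H\Phi,(1-\Pi_R^0)\Omega_t\rangle=\lambda_R\big(1+O(t)\big),
\]
uniformly in $R\ge R_0$. Thus $|\langle\Phi,\Omega_t\rangle|\ge\lambda_Rt/2$ for $t\le t_0$, with $t_0$ independent of $R$. Since $\Pi_R\tilde\Pi_R\Phi=\Phi$, this proves \eqref{tail}.

It remains to deduce the three consequences. If the reduced state were pure, $\Omega_t$ would be a tensor product of a physical vector and a ghost vector. We would then have $\|\Pi_R\tilde\Pi_R\Omega_t\|^2=\|\Pi_R\Omega_t\|^2\|\tilde\Pi_R\Omega_t\|^2\le CR^{-2}$, contradicting \eqref{tail} for large $R$. This gives (i). The free energy of the physical fermions is at least the largest of their momenta, so its expectation is at least $\sum_{R\ge R_0}\|\Pi_R\Omega_t\|^2=\infty$. This gives (ii). Finally $\Pi_N$ vanishes on $\cF_h$, so $\|U_h^j\Omega-\Omega_{jh}\|\ge\|\Pi_N\Omega_{jh}\|$, and (iii) follows from \eqref{tail} with $R=N$. \qed

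\section{Estimates for the automaton}\label{sec:aut}

Here we prove Proposition \ref{prop:aut}.

\subsection{Elimination of the gauge field}\label{sec:gauge}

We use the standard solution of Gauss's law on an open chain. A gauge transformation $\gamma\in G^N$ acts site by site on $\mathfrak h_N$, and on the links by $(\gamma\cdot A)_j=\gamma_{j+1}A_j\gamma_j^{-1}$. One has $w_{\gamma\cdot A}=\gamma w_A\gamma^{-1}$. A state is gauge invariant if
\begin{equation}\label{gauss}
\Psi(\gamma\cdot A)=\prod_{j=1}^N(\det\gamma_j)^{-1}\ \Gamma(\gamma)\Psi(A).
\end{equation}
The determinants make a half-filled site neutral. The generators of this action on $\Lambda\mathfrak h_N$ are the charges $q^a_j=\psi_j^*\tau^a\psi_j-\tr\tau^a$, where $\psi_j$ is the lattice field at site $j$. Both factors of \eqref{qca} preserve \eqref{gauss}.

The action on the links is transitive, and the stabilizer of $\mathbf 1=(1,\dots,1)$ consists of the constant transformations. Hence $\Psi\mapsto\Psi(\mathbf1)$ maps the gauge-invariant states unitarily onto the singlets of $\Lambda\mathfrak h_N$. It turns $\Gamma(w_A)$ into $\Gamma(w_{\mathbf1})$. The configuration with $A_j=e^{is\tau^a}$ and all other links trivial is $\gamma\cdot\mathbf1$, where $\gamma_l=e^{-is\tau^a}$ for $l\le j$ and $\gamma_l=1$ for $l>j$. Differentiating \eqref{gauss} twice in $s$, we see that $\mathcal C_j$ becomes $\sum_a(L_j^a)^2$ with $L_j^a=q^a_1+\dots+q^a_j$.

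For $1\le k<N$, set $\rho_k^{h,a}=\sum_j\cos(kx_j)q_j^a$ and $\hat k=\frac2h\sin\frac{kh}2$. For fixed $a$ the $q_j^a$ commute, and $L_N^a$ vanishes on singlets. On the kernel of $L_N^a$, summation by parts gives $\rho_k^{h,a}=\hat kh\sum_{j<N}L^a_j\sin(kjh)$. By Parseval's identity for the discrete sine transform,
\[
\frac{g^2}2h\sum_a\sum_{j<N}(L_j^a)^2=\frac{g^2}\pi\sum_a\sum_{k<N}\hat k^{-2}(\rho_k^{h,a})^2\qquad\text{on singlets.}
\]
Let $X_k^a=(k/\hat k)\rho_k^{h,a}$ for $k<N$, and $X_k^a=0$ for $k\ge N$. These are polynomials in finitely many of the operators $b_\mu,d_\mu$ and their adjoints, so they act boundedly on all of $\cF$. Up to a constant phase, which we drop, the electric gate is $e^{-ihV_h}$ with
\begin{equation}\label{Vh}
V_h=\frac{g^2}\pi\sum_a\sum_kk^{-2}\big((X_k^a)^2-\langle(X_k^a)^2\rangle\big).
\end{equation}

\subsection{The free step}

One checks that $S_{\mathbf1}e_p=e^{-iph}e_p$, including at the walls, and that $\sigma_1e_p=e_{-p}$. With $\xi=ph$, the walk \eqref{walk} therefore acts in the basis $(e_p,e_{-p})$ as $z_0-iz_1\sigma_1-iz_3\sigma_3$, where
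\begin{equation}\label{w013}
\begin{aligned}
z_0&=\cos\theta_1\cos\theta_2\cos\xi-\sin\theta_1\sin\theta_2&&=\cos\omega^h,\\
z_1&=\sin\theta_1\cos\theta_2+\cos\theta_1\sin\theta_2\cos\xi&&=\sin\omega^h\sin\phi^h,\\
z_3&=\cos\theta_1\sin\xi&&=\sin\omega^h\cos\phi^h.
\end{aligned}
\end{equation}
As $z_3>0$, this defines $\omega^h(p)\in(0,\pi)$ and $\phi^h(p)\in(-\frac\pi2,\frac\pi2)$ for all real $p\in(0,N)$. The next lemma is proved in Appendix \ref{app:walk}.

\begin{lem}[Modes of the walk]\label{lem:walk}
Let $\delta=\phi^h-\phi$.
\begin{enumerate}
\item[(i)] If $\kappa\ne0$, then $\phi^h(p)\to\frac\pi2\sgn\kappa$ as $p\uparrow N$, and for $\frac12\le p<N$,
\[
|\delta(p)|\le Chp,\qquad|\delta'(p)|\le Ch,\qquad|e^{-i\omega^h(p)}-e^{-ih\varepsilon(p)}|\le Ch^2p^2 .
\]
\item[(ii)] If $\kappa=0$, then for $\frac12\le p\le\frac34N$,
\[
|\delta(p)|\le Ch^2p,\qquad|\delta'(p)|\le Ch^2,\qquad|\omega^h(p)-h\varepsilon(p)|\le Ch^2 .
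\]
\end{enumerate}
\end{lem}

Up to the constant phase acquired by the sea, which we drop, $\Gamma(w_{\mathbf1})$ multiplies a basis vector by $e^{-i\omega^h(p)}$ for each particle or hole of lattice momentum $p$.

Suppose $\kappa\ne0$. Let $H_{0,h}$ be obtained from $H_0$ by replacing $\varepsilon(p)$ with $\omega^h(p)/h$ for $p<N$. On a basis vector with momenta $p_1,\dots,p_l$, the eigenvalues of $e^{-ihH_{0,h}}$ and $e^{-ihH_0}$ differ by at most
\[
C\sum_{i:\,p_i<N}h^2p_i^2\le Ch\Big(\sum_i\chi_N(p_i)\Big)\Big(\sum_i\varepsilon(p_i)\Big).
\]
This is \eqref{disp}.

Suppose $\kappa=0$. The substitution $(\xi,\theta_1)\mapsto(\pi-\xi,-\theta_1)$ changes $(z_0,z_1,z_3)$ into $(-z_0,-z_1,z_3)$. Hence
\begin{equation}\label{mirror}
\tilde\omega^h(p):=\pi-\omega^h(N-p),\qquad\tilde\phi^h(p):=-\phi^h(N-p)
\end{equation}
are the quasi-energy and the angle of the walk with parameters $(-m_1,m_2)$. That walk has mass $\tilde m$, so Lemma \ref{lem:walk}(ii) also holds with tildes. A ghost excitation of momentum $p$ acquires the factor $e^{-i\omega^h(N-p)}=-e^{i\tilde\omega^h(p)}$. This is the origin both of $\Theta$ and of the negative energy. Let $H_{0,h}$ be obtained from $H_0$ by replacing $\varepsilon,\tilde\varepsilon$ with $\omega^h/h,\tilde\omega^h/h$ for $p<N/2$. Then the free step is $e^{-ihH_{0,h}}\Theta$, and \eqref{disp} follows from Lemma \ref{lem:walk}(ii).

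\subsection{The electric energy}

On the grid, $e_{p+2N}=-e_p$. For $1\le k<N$ and lattice momenta $p,p'<N$, multiplication by $\cos kx_j$ thus has the blocks
\begin{equation}\label{Fkh}
F^h_k(p,p')=\tfrac12O(\phi^h(p))^*\big(\I_{\{|p-p'|=k\}}+\sigma_1\I_{\{p+p'=k\}}-\sigma_1\I_{\{p+p'=2N-k\}}\big)O(\phi^h(p')).
\end{equation}
Since $\sum_j\cos kx_j=0$, normal ordering gives $\rho_k^{h,a}=v_k^h\tr\tau^a+\cQ(F_k^h\otimes\tau^a)$, where
\begin{equation}\label{vkh}
v_k^h=\tr F^h_{k,--}=\tfrac12\big(\sin\phi^h(N-\tfrac k2)-\sin\phi^h(\tfrac k2)\big)\I_{\{k\text{ odd}\}} .
\end{equation}
If $\kappa=0$, the sign in the identification of $d_p$ with $-\tilde d_{N-p}$ conjugates the blocks with $p,p'>N/2$ by $\sigma_3$. We have $\sigma_3O(\phi)\sigma_3=O(-\phi)$ and $\sigma_3\sigma_1\sigma_3=-\sigma_1$. In terms of the ghost momenta, these blocks are therefore given by \eqref{Fk} with $\tilde\phi^h$ in place of $\phi$.

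\begin{lem}[The lattice charges]\label{lem:lattice}
The sequence $(X_k)$ is sparse and $|X_k|_k\le C$. Moreover $X_k-\rho_k=Y_k+Z_k$, where:
\begin{enumerate}
\item[(i)] $(Y_k)$ is sparse, with $|Y_k|_k\le C\chi_N(k)$ if $\kappa=0$ and $|Y_k|_k\le C\sqrt{\chi_N(k)}$ if $\kappa\ne0$;
\item[(ii)] $Z_k=\cQ(F)$, where $\|F\|\le C$, $F_{+-}=F_{-+}=0$, and $F$ involves only modes of $\cF$ of momentum at least $N/4$.
\end{enumerate}
\end{lem}

\begin{proof}
A given entry is non-zero for at most three values of $k$ in \eqref{Fkh} and at most two in \eqref{Fk}, whence the sparseness. For $k<N$ we have $0\le k/\hat k-1\le Ckh$. If $k\ge N/8$, then $\|F_k^h\|_\HS^2\le CN\le Ck$, so $|X_k|_k\le C$, and we may take $Z_k=0$.

Let $k<N/8$. It suffices to decompose $\rho_k^h-\rho_k$ as stated. Indeed this yields $|\rho_k^h|_k\le C$, and $(k/\hat k-1)\rho_k^h$ can then be added to $Y_k$. Call an entry \emph{inner} if its two modes belong to the same species and have momenta below $N/2$, and \emph{outer} otherwise. By \eqref{Fk} and \eqref{Fkh}, both modes of a non-zero outer entry of $F_k$ or $F_k^h$ have momentum at least $N/2-k\ge N/4$. Let $Z_k$ consist of the outer entries of the $++$ and $--$ blocks of $F_k^h-F_k$. Then (ii) holds.

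Let $Y_k$ be the remainder. Put $\beta=h$ if $\kappa=0$, and $\beta=1$ otherwise. Using Lemma \ref{lem:walk}, for both species if $\kappa=0$, we bound the five kinds of terms in $Y_k$.
\begin{itemize}
\item[-] The scalar $v_k^h-v_k$ is $O(kh)$. This follows from \eqref{vkh}, together with \eqref{mirror} if $\kappa=0$, and with $\phi^h(N-\frac k2)=\frac\pi2\sgn\kappa+O(kh)$ if $\kappa\ne0$.
\item[-] There are $O(k)$ inner entries with $p+p'=k$. Each is $O(|\delta(p)|+|\delta(p')|)=O(kh)$.
\item[-] There are $O(N)$ inner entries with $|p-p'|=k$. As $O(\phi)^*O(\phi')=O(\phi'-\phi)$, each is $O(|\delta(p)-\delta(p')|)=O(\beta kh)$.
\item[-] The outer pair entries of $F_k$ have Hilbert--Schmidt norm $O(kh^{3/2})$, by \eqref{decay}.
\item[-] The outer pair entries of $F_k^h$ are $O(N)$ in number, and each is $O(\beta kh)$. To see this, note that their lattice momenta lie in $[N/4,N)$ if $\kappa\neq0$, and in $[N/4,3N/4]$ if $\kappa=0$. There $|(\phi^h)'|\le C\beta h$, which settles the entries with $|p-p'|=k$. Outer entries with $p+p'=2N-k$ occur only if $\kappa\ne0$. They equal $-\frac12\cos\frac{\phi^h(p)+\phi^h(p')}2$, and both angles are $\frac\pi2\sgn\kappa+O(kh)$.
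\end{itemize}
All entries of $Y_k$ are thus $O(kh)$, and its pair blocks have Hilbert--Schmidt norm at most $C(k^{3/2}h+\beta k\sqrt h)$. Hence $|Y_k|_k\le C(kh+\beta\sqrt{kh})$, which gives (i).
\end{proof}

Estimate \eqref{Vhbound} now follows from Lemma \ref{lem:bil}(ii). To prove \eqref{Vcons}, write
\[
X_k^2-\rho_k^2=(X_kY_k+Y_k\rho_k)+(X_kZ_k+Z_k\rho_k).
\]
By Lemmas \ref{lem:bil}(ii), \ref{lem:rho} and \ref{lem:lattice} and by \eqref{sums}, the first bracket contributes at most $C\eta_h\|\Psi\|_2$ to $\|(V_h-V)\Psi\|$. The second bracket has zero expectation in $\Omega$. The number of excitations of momentum at least $N/4$ is bounded by $4K_N$, so $\|Z_k\Phi\|_r\le C\|K_N\Phi\|_r$. With Lemmas \ref{lem:bil}(i) and \ref{lem:rho}, we get
\[
\|X_kZ_k\Psi\|+\|Z_k\rho_k\Psi\|\le C\sqrt k\,\|K_N\Psi\|_1+C\|K_N\rho_k\Psi\|\le C\sqrt k\,\big(\|K_N\Psi\|_1+\chi_N(k)\|\Psi\|_1\big).
\]
Multiplying by $k^{-2}$ and summing with \eqref{sums} gives \eqref{Vcons}. Proposition \ref{prop:aut} is proved. \qed

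\section{Estimates for the continuum dynamics}\label{sec:cont}

Here we prove Proposition \ref{prop:cont}.

\subsection{Bounds on the interaction}

Let $V_{>R}$ be the part of \eqref{V} with $k>R$. Lemmas \ref{lem:bil}(ii) and \ref{lem:rho}, with $s_k=C\chi_R(k)$, give
\begin{equation}\label{Vtail}
\|V_{>R}\Psi\|_r\le CR^{-1/2}\|\Psi\|_{r+2}.
\end{equation}
The series therefore converges on $\cX$ to a symmetric operator, and $\|V\Psi\|_r\le C\|\Psi\|_{r+2}$. The same lemmas apply to $[K_R,\rho_k^2]=[K_R,\rho_k]\rho_k+\rho_k[K_R,\rho_k]$, whose expectation in $\Omega$ is zero. This proves \eqref{Vbound}.

The part of $V$ that changes the number of excitations obeys a much better bound. Let $J_l$ be the projection on $\{\cN=l\}$. Then $J_{l'}VJ_l=0$ for $|l-l'|>4$, and we claim that
\begin{equation}\label{offdiag}
\|J_{l'}VJ_l\|\le C(l+2)\ln(l+2),\qquad l'\ne l .
\end{equation}
Take $R=(l+2)^2$. By \eqref{Vtail}, $\|V_{>R}J_l\|\le C(l+2)$. For $k\le R$ write $\rho_k=D_k+P_k$, where $P_k$ is the pair part. Since $l'\neq l$, only $D_kP_k+P_kD_k+P_k^2$ contributes. On the range of $J_l$, the first two terms have norm at most $Ck(l+2)$, because $\|P_k\|\le Ck$. So does the third, by two applications of Lemma \ref{lem:bil}(i). Summing against $k^{-2}$ over $k\le R$ proves \eqref{offdiag}.

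\subsection{Propagation of the number of excitations}

Let $V^M=\I_{\{\cN\le M\}}V\I_{\{\cN\le M\}}$. It is bounded, so $H^M=H_0+V^M$ is self-adjoint on $D(H_0)$. We absorb the logarithm in \eqref{offdiag} by letting the exponent of the weight decrease in time, as is done for log-Lipschitz transport equations in \cite{BC}.

Let $r\ge8$, $s(t)=re^{-\Lambda t}$ and $y_l(t)=(l+r)^{s(t)}$ for $t\ge0$, with $\Lambda>0$ to be chosen. Let $\Psi$ have a bounded number of excitations, and set
\[
\Psi_l(t)=J_le^{-itH^M}\Psi,\qquad f(t)=\sum_ly_l(t)^2\|\Psi_l(t)\|^2.
\]
The sum is finite. It is differentiable, because $e^{itH_0}e^{-itH^M}\Psi$ is differentiable and $H_0$ commutes with $J_l$. We find
\[
f'\le-2\Lambda s\sum_l\ln(l+r)\,y_l^2\|\Psi_l\|^2+\sum_{0<|l-l'|\le4}|y_l^2-y_{l'}^2|\,\|J_{l'}VJ_l\|\,\|\Psi_l\|\,\|\Psi_{l'}\| .
\]
For $|l-l'|\le4$ we have $|\ln(y_{l'}/y_l)|\le8s/(l+r)\le8$. Hence $|y_l^2-y_{l'}^2|$ is at most an absolute constant times $s\,y_ly_{l'}/(l+r)$. By \eqref{offdiag}, the second sum is at most $C_0s\sum_l\ln(l+r)y_l^2\|\Psi_l\|^2$, with $C_0$ independent of $r$ and $M$. With $\Lambda=C_0$, the function $f$ is non-increasing. Negative times are treated in the same way. By density,
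\begin{equation}\label{NM}
\|e^{-itH^M}\Psi\|_{re^{-\Lambda|t|}}\le r^r\|\Psi\|_r,\qquad\Psi\in\cX,\quad t\in\R .
\end{equation}
Since $r$ is arbitrary, \eqref{Nprop} holds for $H^M$, uniformly in $M$.

\subsection{Construction of the dynamics and momentum regularity}

By \eqref{Vbound}, $\|(V-V^M)\Phi\|\le CM^{-1}\|\Phi\|_3$. Combining this with \eqref{NM} and the identity
\[
e^{-itH^M}\Psi-e^{-itH^{M'}}\Psi=-i\int_0^te^{-i(t-s)H^{M'}}(V^M-V^{M'})e^{-isH^M}\Psi\,ds,
\]
we see that $e^{-itH^M}\Psi$ converges for $\Psi\in\cX$, locally uniformly in $t$. The limit extends to a strongly continuous unitary group, which we write $e^{-itH}$. Interpolating with \eqref{NM}, the convergence and the continuity in $t$ hold in every norm $\|\cdot\|_r$. Thus \eqref{Nprop} holds, and Duhamel's formula for $H^M$ passes to the limit and gives \eqref{duhamel}.

For $\Psi\in\cX$, the last term of \eqref{duhamel} is differentiable at $t=0$, with derivative $-iV\Psi$. Hence $\Psi\in D(H)$ if and only if $\Psi\in D(H_0)$, and in that case $H\Psi=H_0\Psi+V\Psi$. The space $\cX\cap D(H)$ is dense and invariant under the group, so it is a core of $H$. As $H_0$ and $\cN$ are diagonal, $\cD$ is dense in this space for the norm $\|H_0\Psi\|+\|\Psi\|_2$, which dominates the graph norm of $H$. So $\cD$ is a core too.

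Finally, $K_R$ commutes with $H_0$ and $\cN$, and it is bounded on each subspace $\{\cN\le l\}$. For $\Psi$ with a bounded number of excitations we therefore have
\[
K_Re^{-itH^M}\Psi=e^{-itH^M}K_R\Psi-i\int_0^te^{-i(t-s)H^M}\I_{\{\cN\le M\}}[K_R,V]\I_{\{\cN\le M\}}e^{-isH^M}\Psi\,ds .
\]
By \eqref{NM} and \eqref{Vbound}, this gives \eqref{Kprop} for $H^M$, uniformly in $M$, once $r'$ is large enough. The estimate extends to $\cX$ by density, and we let $M\to\infty$. Proposition \ref{prop:cont} is proved. \qed

\appendix

\section{Proof of Lemma \ref{lem:bil}: estimates in Fock space}\label{app:bil}

These are number operator estimates of the type used by Glimm and Jaffe \cite{GJ}. All the operators concerned change $\cN$ by at most four, so it suffices to take $r=0$.

(i) The second bound is the usual one for a second-quantized bounded operator. For the first, let $P(B)=\sum\overline{B(\mu,\nu)}\,d_\nu b_\mu$. By the anticommutation relations, the operator $\sum_\nu\overline{B(\mu,\nu)}d_\nu$ has norm $\|B(\mu,\cdot)\|_{\ell^2}$. The Cauchy--Schwarz inequality in $\mu$ gives $\|P(B)\Psi\|\le\|B\|_\HS\|\cN^{1/2}\Psi\|$. By duality, $\|P(B)^*\Psi\|\le\|B\|_\HS\|(\cN+2)^{1/2}\Psi\|$. The pair part of $X$ is $P(F_{+-})^*+P(F_{-+}^*)$, and (i) follows.

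(ii) Expand $X_kY_k$. By (i), the terms with at most one pair factor, and their expectations, contribute at most $C\sum_kk^{-3/2}s_k\|\Psi\|_2$. The other terms are products of $P(B_k)$ or $P(B_k)^*$ with $P(B'_k)$ or $P(B_k')^*$, where $\|B_k\|\|B_k'\|\le s_k$ and $\|B_k\|_\HS\|B_k'\|_\HS\le ks_k$. Only one of these products is not normally ordered, and for it
\[
P(B)P(B')^*-\langle P(B)P(B')^*\rangle=P(B')^*P(B)-\sum(B'B^*)(\mu',\mu)\,b^*_{\mu'}b_\mu-\sum(B^*B')(\nu,\nu')\,d^*_{\nu'}d_\nu .
\]
The last two terms contribute at most $C\sum_kk^{-2}s_k\|\Psi\|_1$.

We are left with four normally ordered quartic monomials $W$. Up to complex conjugation of the factors, each has a kernel $u=\sum_kk^{-2}B_k\otimes B_k'$. By sparseness, at most five terms of this sum are non-zero at any point. Hence
\[
\|u\|_{\ell^2}^2\le5\sum_kk^{-4}\|B_k\|_\HS^2\|B_k'\|_\HS^2\le5\sum_kk^{-2}s_k^2 .
\]
Suppose $W$ has $j$ creation operators. Moving them to the left of the scalar product and applying the Cauchy--Schwarz inequality gives $|\langle\Phi,W\Psi\rangle|\le\|u\|_{\ell^2}\|\Phi\|_{j/2}\|\Psi\|_{2-j/2}$. Since $W$ shifts $\cN$ by a fixed amount, $\|W\Psi\|\le C\|u\|_{\ell^2}\|\Psi\|_2$. \qed

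\section{Proof of Lemma \ref{lem:walk}}\label{app:walk}

We use the variable $\xi=ph$, and a dot denotes $d/d\xi$. Note that $h\le2\xi$. Let $\zeta_0=c\xi+imh$, so that $\phi=\arg\zeta_0$ and $h\varepsilon=|\zeta_0|$. Suppose that $\phi^h=\arg\zeta$, where
\begin{equation}\label{zeta}
|\zeta|\ge\xi/C,\qquad|\zeta-\zeta_0|\le C\beta\xi^2,\qquad|\dot\zeta-c|\le C\beta\xi .
\end{equation}
Then $|\delta|=|\arg(\zeta/\zeta_0)|\le C\beta\xi$, and
\[
|\dot\delta|=\Big|\operatorname{Im}\frac{(\dot\zeta-c)\zeta_0-c(\zeta-\zeta_0)}{\zeta\zeta_0}\Big|\le C\beta .
\]
The bounds on $\delta$ thus follow from \eqref{zeta}, with $\beta=1$ in case (i) and $\beta=h$ in case (ii). We rewrite \eqref{w013} as
\[
z_0=\cos mh-\cos\theta_1\cos\theta_2(1-\cos\xi),\qquad z_1=\sin mh-\cos\theta_1\sin\theta_2(1-\cos\xi).
\]

(i) Take $\zeta=z_3+iz_1$. The last two bounds in \eqref{zeta} follow from Taylor's formula and $\cos\theta_1=c+O(h)$. For $\xi\le\pi/2$ we have $z_3\ge\xi/C$. For $\xi\ge\pi/2$, the quantity $z_1=\sin\kappa\cos\kappa\,(1-\cos\xi)+O(h)$ is bounded away from zero and has the sign of $\kappa$. This gives the first bound in \eqref{zeta}, and the limit of $\phi^h$ at $\xi=\pi$. Finally,
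\[
e^{-i\omega^h}=z_0-i|\zeta|=1-i|\zeta_0|+O(\xi^2)=e^{-ih\varepsilon}+O(\xi^2).
\]

(ii) Now $c=1$ and $\theta_1,\theta_2=O(h)$. Take $\zeta=\xi+iz_1\xi/z_3$. The function $\xi/\sin\xi$ is smooth and even on $[-\frac{3\pi}4,\frac{3\pi}4]$. Hence $z_1\xi/z_3=mh+O(h\xi^2)$, with derivative $O(h\xi)$, and \eqref{zeta} holds with $\beta=h$.

For the quasi-energy, note that $\cos\omega^h=z_0=\cos mh\cos\xi+O(h^2\xi^2)$. The function $\cos\sqrt{\xi^2+y^2}-\cos y\cos\xi$ is entire in $(\xi^2,y^2)$ and vanishes when either variable does. Therefore $\cos\omega^h-\cos h\varepsilon=O(h^2\xi^2)$. On the other hand, $\frac12(\omega^h+h\varepsilon)\in[\frac\xi2,\frac{9\pi}{10}]$ for small $h$, so $|\cos\omega^h-\cos h\varepsilon|\ge\xi|\omega^h-h\varepsilon|/C$. We conclude that $|\omega^h-h\varepsilon|\le Ch^2$. \qed

\end{document}
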